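# A Constant-Factor Approximation Algorithm for Cograph Editing

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the Cograph Editing problem we are given a graph, and the goal is to add and delete as few edges as possible so that no induced path on four vertices remains. The problem is NP-hard, and to the best of our knowledge no constant or polylogarithmic approximation has been known for general graphs. We give a deterministic polynomial-time 108-approximation algorithm. We complement it with a short proof that the problem has no polynomial-time approximation scheme unless $\mathsf{P}=\mathsf{NP}$.

The algorithm solves a more general problem. Given a coloring of all pairs of vertices, it finds a rooted tree with colored nodes whose lowest common ancestors reproduce the coloring with few errors. The approximation factor does not depend on the number of colors. As a consequence, we also obtain a constant-factor approximation for the Minimum-Flip Consensus Tree problem.

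## 1 Introduction

Edge modification problems ask how far a given graph is from having a prescribed structure. A central example is correlation clustering on complete graphs, where the target is a disjoint union of cliques, that is, a graph with no induced path on three vertices. This problem has constant-factor approximation algorithms [BBC04, ACN08].

In this paper we study the next case, where the forbidden induced subgraph is the four-vertex path $P_4$. Graphs with no induced $P_4$ are called *cographs*. In *Cograph Editing*, the input is an $n$-vertex graph, and the goal is to turn it into a cograph by changing the adjacency of as few pairs as possible.

Cographs describe hierarchical clusterings. A graph is a cograph iff its vertices are the leaves of a rooted tree, with internal nodes labeled "edge" or "non-edge", in which each pair has the status written at its lowest common ancestor [CLS81]. The same definition makes sense for any set $\Sigma$ of labels, which we call colors. A coloring of the pairs of a set $V$ that arises from such a tree is a *symbolic ultrametric* [BD98]. In *Symbolic Ultrametric Editing*, we are given a coloring $c:\binom V2\to\Sigma$, and we seek a symbolic ultrametric that differs from $c$ on as few pairs as possible. Cograph Editing is the case $|\Sigma|=2$.

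Much of the interest in these problems comes from phylogenomics. The leaves are genes, and the color of a node records an evolutionary event, such as a speciation or a duplication. The colors of pairs can be estimated from sequence data, and the estimates then have to be corrected to fit a tree [HHH+13]. A related problem is *Minimum-Flip Consensus Tree*. There we are given a 0/1 matrix, and must flip as few entries as possible so that the supports of the columns form a laminar family.

Cograph Editing was shown to be NP-hard by Liu et al. [LWGC12]. An algorithm of Natanzon, Shamir and Sharan [NSS01] gives an $O(\Delta)$-approximation in graphs of maximum degree $\Delta$. Dondi, Lafond and El-Mabrouk [DLE17] gave an $O(n)$-approximation that allows arbitrary weights on the pairs. They also showed that this weighted version has no constant-factor approximation under the Unique Games Conjecture. For Minimum-Flip Consensus Tree, Chen et al. [CEFS06] gave a $2d$-approximation, where $d$ is the largest number of ones in a column. As far as we know, the existence of a constant-factor approximation has remained open for all three unweighted problems. We resolve it, as summarized in Table 1.

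| | Previous results | Current paper |
|---|---|---|
| Cograph Editing | $O(\Delta)$ [NSS01], $O(n)$ [DLE17] | 108; APX-hard |
| Symbolic Ultrametric Editing | – | 108, for any number of colors |
| Minimum-Flip Consensus Tree | $2d$ [CEFS06] | 108 |

Table 1: Approximation factors. We have not tried to optimize the constant.

**Other Related Work.** Cograph Editing has polynomial kernels [GHPP13, CPT24]. For longer forbidden paths, Bliznets et al. [BCKP18] proved strong inapproximability results for the deletion and completion versions. Constant-factor approximations are known for fitting a numerical ultrametric with few disagreements [CFLM22, CG24]. In that problem the labels decrease along every root-to-leaf path, so the label of a pair indicates its level in the tree. Colors carry no such information, since they may alternate arbitrarily along a path.

### Our results and techniques

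**Theorem 1.1** *There is a deterministic polynomial-time 108-approximation algorithm for Symbolic Ultrametric Editing, and in particular for Cograph Editing.*

Our recursion resembles the approach of Chuzhoy, Makarychev, Vijayaraghavan and Zhou [CMVZ12] to the $k$-route cut problem. Their recursive algorithms use cuts that need not be clean: a permitted part of the cut, consisting of $k-1$ edges, is free, and only the remainder is paid for. They show that a cheap cut exists by deleting an optimal solution, examining the structure of what is left, and charging the paid part of the cut to the deleted edges.

We follow the general plan of charging cuts to deleted pairs, but our algorithm differs in two main ways. First, the free part of our cuts is a pattern rather than a fixed number of edges. We divide the vertices according to their color towards a pivot. Each part is then divided into blocks, and every crossing pair explained by a linear order of the blocks is free. Second, in place of the unknown optimal solution we delete a computable set $F$ of pairs, which meets a family of obstructions of bounded size. Each cut is charged only to the pairs of $F$ that it separates, so the depth of the recursion does not enter the approximation factor.

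The main difficulty is that the blocks are built without regard to the vertices outside them. Every outside vertex must later receive a single color towards a whole block, and this could be expensive. We prevent it by maintaining an expansion property of the blocks, which we call *cohesion*. The property is preserved, with no loss in its parameters, when blocks are merged.

Several ingredients come from earlier work. Pivoting in approximation algorithms is due to Ailon, Charikar and Newman [ACN08], and choosing the pivot by averaging is due to van Zuylen and Williamson [vZW09]. Our ordering step is related to van Zuylen's algorithm for bipartite tournaments [vZ11]. Assembling a tree along the path from a pivot to the root is familiar from exact modular decomposition [EGMS94].

We also prove the following two results.

**Theorem 1.2** *There is a deterministic polynomial-time 108-approximation algorithm for Minimum-Flip Consensus Tree.*

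**Theorem 1.3** *There is a constant $\epsilon>0$ such that Cograph Editing has no polynomial-time $(1+\epsilon)$-approximation algorithm unless $\mathsf P=\mathsf{NP}$, even on graphs of maximum degree 3.*

Our algorithm both adds and deletes edges. It gives no guarantee for the variants in which only one of these operations is allowed.

**Organization.** Section 2 contains notation and the basic lemmas. We prove Theorem 1.1 in Section 3, Theorem 1.2 in Section 4, and Theorem 1.3 in Section 5.

## 2 Preliminaries

The input is a set $V$ of $n$ vertices and a coloring $c:\binom V2\to\Sigma$. We write $uv$ for the pair $\{u,v\}$, and $\mathsf{OPT}$ for the value of an optimal solution. A coloring $h$ *errs* on $uv$ if $h(uv)\ne c(uv)$. For a set $F$ of pairs, $F(S)$ denotes the pairs of $F$ contained in $S$, and $F(S,S')$ denotes those with one end in $S$ and the other in $S'$.

**Stacking.** Let $X_1,\dots,X_m$ be disjoint sets, each equipped with a symbolic ultrametric, and let $a_1,\dots,a_{m-1}$ be colors. To *stack* these sets, we give the color $a_i$ to all pairs between $X_i$ and $X_j$, for all $i<j$. We say that $X_i$ lies *above* $X_j$ and has *label* $a_i$. The result is a symbolic ultrametric. Its tree is obtained by hanging the trees of the sets $X_i$ from a path whose nodes have colors $a_1,\dots,a_{m-1}$.

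**Obstructions.** Fix a vertex $z$. The *type* of a vertex $u\neq z$ is the color $c(zu)$. A *cross pair* is a pair of vertices of different types. For a cross pair $uv$, we write $u\to v$ if $c(uv)=c(zu)$. All these notions are relative to $z$.

An *obstruction* with center $z$ is one of the following configurations in $V\setminus\{z\}$.

- **(O1)** A cross pair $uv$ for which neither $u\to v$ nor $v\to u$ holds.
- **(O2)** A directed cycle of length 3 or 4 in the relation $\to$.
- **(O3)** A path $u_0,\dots,u_\ell$, with $1\le\ell\le4$, and a further vertex $v$, such that:
  - all vertices $u_i$ have the same type $b$, and $c(u_{i-1}u_i)\ne b$ for $1\le i\le\ell$;
  - the type of $v$ is not $b$, and $u_0\to v\to u_\ell$.

The *pairs of the obstruction* are the pairs used in the configuration, together with the pairs joining its vertices to $z$. An obstruction of kind (O3) has $2\ell+4$ pairs. Thus every obstruction has at most 12 pairs, and at most 7 vertices including its center.

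**Lemma 2.1** *Every symbolic ultrametric on $V$ errs on some pair of every obstruction.*

**Proof:** Suppose that a tree agrees with $c$ on all pairs of an obstruction with center $z$. Let $\delta(u)$ be the depth of the lowest common ancestor of $u$ and $z$. Consider a pair $uv$ of the obstruction that does not contain $z$. If $\delta(u)<\delta(v)$, then $uv$ and $uz$ have the same lowest common ancestor, so $c(uv)=c(zu)$.

If $u$ and $v$ have different types, then $\delta(u)\ne\delta(v)$. Hence one of $u\to v$ and $v\to u$ holds, and $\delta$ strictly increases along the arrow. This excludes (O1) and (O2).

If $u$ and $v$ both have type $b$ and $c(uv)\ne b$, then $\delta(u)=\delta(v)$. In (O3) we would therefore have $\delta(u_0)=\delta(u_\ell)$, contradicting $\delta(u_0)<\delta(v)<\delta(u_\ell)$. $\square$

We greedily compute a maximal family of obstructions, no two of which share a pair. This takes polynomial time. Let $F$ be the set of all their pairs. By Lemma 2.1,

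$$|F|\le 12\cdot\mathsf{OPT}. \tag{1}$$

We call the pairs outside $F$ *trusted*. By maximality, no obstruction consists of trusted pairs only. The set $F$ remains fixed until the end of Section 3.

**Choosing a Pivot.** Suppose that each element $w$ of a set $W$ assigns a value to every other element of $W$. We say that $w$ *splits* a pair $uv\subseteq W\setminus\{w\}$ if it assigns different values to $u$ and $v$. Let $d(u,v)$ be the number of elements of $W$ that split $uv$.

**Lemma 2.2** *Let $W\ne\emptyset$, and let $D$ be a set of pairs in $W$. For $z\in W$, let $s(z)$ be the number of pairs in $D$ that $z$ splits. Then some $z\in W$ satisfies*

$$\sum_{v:\,zv\in D}d(z,v)\le 2s(z).$$

**Proof:** When summed over all $z\in W$, both sides equal $2\sum_{uv\in D}d(u,v)$. $\square$

**Cohesive Sets.** For a color $a$, let $G_a$ be the graph on $V$ whose edges are the trusted pairs of color *different from* $a$.

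A set $X$ is *$a$-cohesive* if the following holds for every partition $X=P\cup Q\cup N$, where parts may be empty. If $G_a[X]$ contains no path with at most 4 edges from $P$ to $Q$, then

$$\min\{|P|,|Q|\}\le |N|/2 .$$

Every singleton is $a$-cohesive. The algorithm never tests for cohesion. It builds larger cohesive sets by means of the next lemma.

**Lemma 2.3** *Let $Y$ be a disjoint union of $a$-cohesive sets $X_1,\dots,X_m$. Suppose that $K\subseteq Y$ contains at least $3/4$ of each $X_i$, and that every two vertices of $K$ are at distance at most 4 in $G_a[Y]$. Then $Y$ is $a$-cohesive.*

**Proof:** Consider a partition $Y=P\cup Q\cup N$ such that $G_a[Y]$ has no path with at most 4 edges from $P$ to $Q$. The set $K$ cannot meet both $P$ and $Q$, so assume w.l.o.g. that $K\cap Q=\emptyset$. Let $P_i,Q_i,N_i$ be the intersections of the three parts with $X_i$. Then $|Q_i|\le|X_i|/4$.

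If $|Q_i|\le|P_i|$, the cohesion of $X_i$ gives $|Q_i|\le|N_i|/2$. Otherwise $|P_i|<|Q_i|\le|X_i|/4$, so $|N_i|\ge|X_i|/2$, and again $|Q_i|\le|N_i|/2$. Summing over $i$ gives $|Q|\le|N|/2$. $\square$

Given a vertex $z$, a *block of type $b$* is a $b$-cohesive set $X\subseteq V\setminus\{z\}$ such that, for every $u\in X$, the pair $zu$ is trusted and has color $b$. A vertex of another type sees a block almost uniformly.

**Lemma 2.4** *Let $X$ be a block of type $b$, and let $v\ne z$ be a vertex of another type such that $zv$ is trusted. Define*

$$P=\{u\in X: uv\notin F,\ v\to u\},\qquad Q=\{u\in X: uv\notin F,\ u\to v\},$$

*and $N=\{u\in X: uv\in F\}$. These three sets partition $X$, and $\min\{|P|,|Q|\}\le|N|/2$.*

**Proof:** The sets partition $X$ because no obstruction (O1) consists of trusted pairs. A path with at most 4 edges from $Q$ to $P$ in $G_b[X]$ would form, together with $v$, an obstruction (O3) with center $z$ consisting of trusted pairs. So there is no such path, and the bound follows from cohesion. $\square$

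## 3 The Approximation Algorithm

In this section we prove Theorem 1.1. The following theorem bounds the part of a cut that no order of the blocks explains. We prove it in Section 3.2.

**Theorem 3.1** *Fix a vertex $z$ and a family $\mathcal X$ of disjoint blocks. Let $U$ be their union, and let $D$ be the set of cross pairs in $F(U)$. We can efficiently order $\mathcal X$ so that stacking the blocks in this order, each labeled with its own type, errs on at most $6|D|$ trusted cross pairs.*

### 3.1 The recursive procedure

The procedure $\mathrm{Fit}(S,a)$ appears in Figure 1. Besides a solution on $S$, it returns a partition of $S$ into cohesive sets, which the calling procedure uses as blocks.

---

**Input:** A non-empty set $S\subseteq V$ and a color $a$.

**Output:** A symbolic ultrametric $h$ on $S$, and a partition of $S$ into $a$-cohesive sets, such that $h$ has color $a$ between different sets.

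1. If $|S|=1$, return the trivial solution and the partition $\{S\}$.

2. Suppose that some $z\in S$ has degree at most $|F(\{z\},S\setminus\{z\})|$ in $G_a[S]$. Then run $\mathrm{Fit}(S\setminus\{z\},a)$, stack $\{z\}$ above the result with label $a$, add $\{z\}$ to the partition, and return.

3. Let each $w\in S$ assign the value $c(wu)$ to every other $u\in S$. Choose $z$ by Lemma 2.2, applied to $S$ and $F(S)$. Set
$$M=\{v\in S: zv\in F\},\qquad S_b=\{u\in S\setminus(M\cup\{z\}): c(zu)=b\},\qquad R=\bigcup_{b\ne a}S_b .$$

4. Run $\mathrm{Fit}(S_b,b)$ for each non-empty $S_b$. This partitions $S_b$ into blocks of type $b$.

5. Call a vertex of $S_a\cup M$ *anchored* if it has a $G_a$-neighbor in $R$. Call a block of $S_a$ *loose* if fewer than $3/4$ of its vertices are anchored. Let $M_1$ be the set of anchored vertices of $M$, and let $M_0=M\setminus M_1$.

6. Keep the recursive solution inside each block, and obtain $h$ by stacking, from top to bottom:
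   - (i) the loose blocks and the singletons of $M_0$, in any order, with label $a$;
   - (ii) all other blocks from step 4, in the order given by Theorem 3.1, each labeled with its type;
   - (iii) the singletons $\{v\}$ for $v\in M_1$, in any order, with labels $c(zv)$;
   - (iv) the singleton $\{z\}$.

7. Let $Y$ be the union of the sets in (ii)–(iv). Return $h$ and the partition consisting of $Y$ and the sets in (i).

---

Figure 1: The procedure $\mathrm{Fit}(S,a)$.

Every call sets aside one vertex and recurses on disjoint sets of other vertices. So there are at most $n$ calls, and the running time is polynomial. We first verify that the output is valid.

**Claim 3.1** *The output of $\mathrm{Fit}(S,a)$ has the properties stated in Figure 1.*

**Proof:** The proof is by induction on $|S|$. The claim is clear if the procedure returns in step 1 or step 2. Otherwise $h$ is obtained by stacking, so it is a symbolic ultrametric. The sets in (i) have label $a$, so $h$ has color $a$ between different sets of the returned partition. The sets in (i) are also $a$-cohesive, since each is a singleton or is returned by $\mathrm{Fit}(S_a,a)$.

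It remains to consider $Y$. It is the disjoint union of the non-loose blocks of $S_a$ and the singletons of $R\cup M_1\cup\{z\}$, and all these sets are $a$-cohesive. Let $K$ consist of $z$, the set $R$, and the anchored vertices of $Y$. Then $K$ contains at least $3/4$ of each of these sets. Every vertex of $R$ is adjacent to $z$ in $G_a$, so every vertex of $K$ is at distance at most 2 from $z$ in $G_a[Y]$. By Lemma 2.3, $Y$ is $a$-cohesive. $\square$

We now bound the cost of the solution.

**Theorem 3.2** *The coloring returned by $\mathrm{Fit}(S,a)$ errs on at most $8|F(S)|$ trusted pairs.*

**Proof:** The proof is by induction on $|S|$, and the case $|S|=1$ is trivial. Throughout the proof, an *error* means an error on a trusted pair.

Suppose that step 2 applies. The errors at $z$ are exactly the edges of $G_a[S]$ incident to $z$. Their number is at most $|F(S)|-|F(S\setminus\{z\})|$, and the bound follows by induction.

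Assume now that step 2 does not apply. Since $R$ is the neighborhood of $z$ in $G_a[S]$, we have

$$|M|<|R|. \tag{2}$$

All blocks of $S_b$ are stacked with label $b$, so $h$ coincides with the recursive solution on the whole of $S_b$. Let $F'$ be the set of pairs in $F(S)$ that are not contained in any single $S_b$. By induction, it suffices to show that at most $8|F'|$ errors are not contained in a single $S_b$.

There are no errors at $z$, since $h(zu)=b$ for $u\in S_b$, and the pairs from $z$ to $M$ are not trusted. We divide the remaining pairs into four groups.

*Pairs with an end in $M_0$.* Fix $v\in M_0$. Every pair $uv$ in $S$ receives the color $a$. There is no error with $u\in R$, since $v$ is not anchored. If $u\in S_a$ and $uv$ is an error, then $c(uv)\ne a=c(uz)$, so $u$ splits $zv$.

By (2), there are fewer than $|R|$ errors with $u\in M$. To bound $|R|$, observe that every $r\in R$ satisfies either $rv\in F$, or $c(rv)=a\ne c(rz)$. In the second case $r$ splits $zv$. Since $S_a$ and $R$ are disjoint, the total number of errors at $v$ is at most

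$$d(z,v)+|F(\{v\},R)|.$$

*Other pairs with an end in $M_1$.* Write such a pair as $uv$, where $v\in M_1$ and $u$ lies above $v$ in the stack. Since $u\notin M_0$, we have $h(uv)=c(uz)$. So $uv$ is an error only if $u$ splits $zv$. There are at most $d(z,v)$ such errors for each $v\in M_1$.

The first two groups together therefore contain at most

$$\sum_{v\in M}d(z,v)+|F(M,R)|\ \le\ 2s(z)+|F(M,R)|\ \le\ 2|F'|+|F(M,R)| \tag{3}$$

errors. The first inequality holds by the choice of $z$. The second holds because a pair split by $z$ is not contained in a single $S_b$.

*Pairs between a loose block and $R$.* Fix a loose block $X$ and a vertex $v\in R$, and define $P,Q,N$ as in Lemma 2.4. All pairs between $v$ and $X$ receive the color $a$, so there are exactly $|P|$ errors among them.

If $|P|\le|Q|$, then $|P|\le|N|/2$. Otherwise $|Q|\le|N|/2$. Every vertex of $P$ is anchored, so $|P|<\frac34|X|$, and hence

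$$|P|<3(|Q|+|N|)\le 4.5\,|N|.$$

Let $L$ be the union of the loose blocks. Summing over $X$ and $v$, this group contains at most $4.5\,|F(L,R)|$ errors.

*Cross pairs between the blocks in (ii).* By Theorem 3.1, this group contains at most $6|D|$ errors, where $D$ is the set of its pairs that lie in $F$.

The sets $F(M,R)$, $F(L,R)$ and $D$ are disjoint subsets of $F'$. Adding the last two bounds to (3) gives at most $2|F'|+6|F'|=8|F'|$ errors. $\square$

The algorithm for Theorem 1.1 computes $F$ and runs $\mathrm{Fit}(V,a)$ for an arbitrary color $a\in\Sigma$. Its output errs on at most $8|F|$ trusted pairs, and on at most $|F|$ other pairs. By (1), its cost is at most $9|F|\le108\cdot\mathsf{OPT}$.

### 3.2 Proof of Theorem 3.1

Since no obstruction (O1) consists of trusted pairs, every trusted cross pair in $U$ is directed by $\to$. We say that an order *reverses* a trusted cross pair $u\to v$ if it places $v$ above $u$. When the blocks are stacked, a cross pair receives the type of its upper end. So the trusted cross pairs on which the stack errs are exactly the reversed ones.

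We first order the individual vertices, ignoring the blocks.

**Lemma 3.3** *We can efficiently find a linear order of $U$ that reverses at most $2|D|$ trusted cross pairs.*

**Proof:** Define a tournament on $U$ as follows.

- For a trusted cross pair, $u$ beats $v$ iff $u\to v$.
- For $u,v$ of the same type, $u$ beats $v$ if there is some $w\in U$ with $u\to w\to v$, where both pairs are trusted.
- All remaining pairs are directed arbitrarily.

The second rule is consistent. If it applied in both directions, we would obtain a directed 4-cycle, which is an obstruction (O2) consisting of trusted pairs.

*Every cyclic triangle that contains a cross pair contains a pair of $D$.* To see this, suppose that all cross pairs of the triangle are trusted. If its vertices have three different types, it gives an obstruction (O2) consisting of trusted pairs. Otherwise it contains a path $u\to w\to v$, with $u$ and $v$ of the same type. Then $u$ beats $v$, and the triangle is not cyclic.

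We show by induction that every $W\subseteq U$ can be ordered with at most $2|D(W)|$ reversals. This is trivial for $W=\emptyset$. Otherwise, let each $w\in W$ assign to every other $u\in W$ the bit that records whether $w$ beats $u$. Choose a pivot $p$ by Lemma 2.2, applied to $W$ and $D(W)$. Let $Z=\{v\in W: pv\in D\}$. Divide $W\setminus(Z\cup\{p\})$ into the set $W^+$ of vertices that beat $p$ and the set $W^-$ of vertices beaten by $p$.

Start with the list consisting of $p$ alone. Insert the vertices of $Z$ one at a time, putting a vertex at the top if it beats $p$, and at the bottom otherwise. Then order $W^+$ and $W^-$ recursively, and place $W^+$ above the list and $W^-$ below it.

Consider the reversed pairs that lie neither inside $W^+$ nor inside $W^-$. None of them contains $p$. None of them joins $W^+$ to $W^-$, since together with $p$ it would form a cyclic triangle that contains a cross pair and no pair of $D$.

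Each of them can therefore be written as $uv$, where $v\in Z$ and $u$ was placed later than $v$. The vertex $u$ lies above $v$ iff $u$ beats $p$, so $uv$ is reversed only if $u$ splits $pv$. The number of these reversals is thus at most

$$\sum_{v\in Z}d(p,v)\ \le\ 2s(p)\ \le\ 2\bigl(|D(W)|-|D(W^+)|-|D(W^-)|\bigr).$$

The last inequality holds because $p$ splits no pair inside $W^+$ or inside $W^-$. Adding the reversals of the two recursive calls completes the induction. $\square$

We now choose a uniformly random representative from each block, independently, and order the blocks as their representatives are ordered by Lemma 3.3.

Fix two blocks $X,X'$ of different types. Consider a 0/1 matrix $A$ with rows indexed by $X$ and columns indexed by $X'$. For a trusted pair $uv$, the *correct* value of the entry $(u,v)$ is 1 if $u\to v$, and 0 if $v\to u$. Let $\mathrm{err}(A)$ be the number of trusted pairs whose entry is incorrect.

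**Claim 3.2** *Let $A'$ be obtained from $A$ by replacing all rows with copies of one uniformly random row. Then $\mathbf E[\mathrm{err}(A')]\le \mathrm{err}(A)+2|F(X,X')|$. The same holds for columns.*

**Proof:** Fix a column $v$, and let $e$ be the number of its incorrect entries in $A$. Partition $X$ into $P,Q,N$ as in Lemma 2.4. The two cases being symmetric, assume that $|Q|\le|P|$, so that $|Q|\le|N|/2$.

In $A'$ the column is constant. If its value is the one that is correct for $P$, it has $|Q|$ incorrect entries. It takes the other value with probability at most $(|Q|+|N|+e)/|X|$, and it then has $|P|\le|X|$ incorrect entries. So the expected number of incorrect entries is at most

$$2|Q|+|N|+e\ \le\ e+2|N|.$$

Summing over $v\in X'$ proves the statement for rows. The statement for columns follows by exchanging the roles of $X$ and $X'$. $\square$

Let $A(u,v)=1$ iff $u$ lies above $v$ in the order from Lemma 3.3. Apply Claim 3.2 first to the rows and then to the columns. The resulting constant matrix records the relative order of the two representatives. Hence the expected number of reversals between $X$ and $X'$ is at most $\mathrm{err}(A)+4|F(X,X')|$.

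Summing over all pairs of blocks of different types, the expected total is at most $2|D|+4|D|=6|D|$. Each term of this total depends on only two representatives, so conditional expectations can be computed in polynomial time. Fixing the representatives one at a time gives a deterministic algorithm. This completes the proofs of Theorems 3.1 and 1.1.

## 4 Minimum-Flip Consensus Tree

In this section we prove Theorem 1.2, by a reduction to Cograph Editing. Suppose that the input matrix has $p$ rows and $q$ columns, and let $f^*$ be the optimal number of flips. Set $T=pq+108q^2$.

We construct a graph with one vertex for each column, and $T$ copies of a vertex for each row. A copy of row $i$ is adjacent to column $j$ iff the entry $(i,j)$ is 1. There are no other edges.

*From matrices to cographs.* The supports of the columns of an optimal matrix form a laminar family. We can therefore arrange all vertices in a rooted forest in which the row copies are leaves, and the row copies below a column are exactly the copies of the rows in its support. Joining every vertex to all its ancestors gives a cograph. So the editing instance has a solution of cost at most $Tf^*+\binom q2$. By Theorem 1.1, we can find a cograph $H$ of cost $t<T(108f^*+1)$.

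*From cographs to matrices.* Choose one copy of each row, uniformly and independently. Let $\phi$ be the number of edited pairs between a chosen copy and a column, plus $T$ times the number of edges of $H$ between chosen copies. Then $\mathbf E[\phi]\le t/T$. Using conditional expectations, we find a choice with $\phi\le t/T$. Since $\phi$ is an integer, $\phi\le108f^*$.

If two chosen copies are adjacent in $H$, then $\phi\ge T\ge pq$, and we return the all-zero matrix. Otherwise we return the matrix of adjacencies in $H$ between the chosen copies and the columns. In both cases we make at most $\phi$ flips.

It remains to check that the second matrix is feasible. Suppose that the supports of two columns $g,g'$ intersect, and that neither contains the other. Then there are chosen copies $x,y,x'$ such that $x$ is adjacent to $g$ but not $g'$, $y$ is adjacent to both, and $x'$ is adjacent to $g'$ but not $g$. If $gg'$ is an edge of $H$, then $x,g,g',x'$ is an induced $P_4$. If it is not, then $x,g,y,g'$ is an induced $P_4$. Both are impossible, and Theorem 1.2 follows.

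## 5 Hardness of Approximation

In this section we prove Theorem 1.3. We use the following result of Alimonti and Kann.

**Theorem 5.1 ([AK00])** *For some constant $\epsilon_0>0$, Minimum Dominating Set on cubic graphs has no polynomial-time $(1+\epsilon_0)$-approximation algorithm unless $\mathsf P=\mathsf{NP}$.*

*Construction.* Let $G$ be a cubic graph with $n$ vertices, $m=3n/2$ edges, and domination number $\gamma\ge n/4$. Obtain $G'$ by subdividing every edge six times. Then $G'$ has $n'=n+6m$ vertices, $m'=7m$ edges, and girth at least 21.

Replacing an edge $uv$ by a path $u,x,y,w,v$ increases the domination number by exactly one. In one direction, we add $w$ to a dominating set if it contains $u$, add $x$ if it contains $v$ but not $u$, and add $y$ otherwise. In the other direction, a dominating set contains at least one of $x,y,w$. If it contains two or more, we replace them by $u$. If it contains exactly one, we delete that vertex. This is valid because if the vertex is $x$ then $v$ is in the set, and if it is $w$ then $u$ is in the set.

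Applying this observation $2m$ times, we can efficiently convert dominating sets between $G$ and $G'$, with a difference of $2m$ in size.

**Completeness.** The graph $G'$ has a dominating set of size $\gamma+2m$. For every vertex outside this set, keep one edge to the set, and delete all other edges. The result is a forest of stars, and hence a cograph. Its cost is $m'-n'+\gamma+2m=\gamma+3.5n$.

**Soundness.** Let $H$ be a cograph of cost $t$. For a connected component $C$ of $H$, let $k=|C|$, let $e$ be the number of edges of $G'[C]$, and let $\alpha$ be the number of added edges in $C$. All edges of $G'$ between different components are deleted, so

$$t\ge m'-\sum_C(e-\alpha).$$

**Claim 5.1** *We can efficiently find a dominating set of $G'[C]$ of size at most $k-(e-\alpha)$.*

**Proof:** The case $k=1$ is trivial. Otherwise, since $H[C]$ is a connected cograph, $C$ has a partition $(A,B)$, with $1\le|A|\le|B|$, such that all pairs between $A$ and $B$ are edges of $H$.

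Assume first that $G'[C]$ is a forest. Then $e\le k-1$, so a dominating set of size $1+\alpha$ suffices. If $A=\{a\}$, take $a$ and all vertices joined to it by added edges. If $|A|\ge2$, then some edge $ab$ with $a\in A$ and $b\in B$ was added, since $G'[C]$ has no 4-cycle. Take $a$, $b$, and all other vertices joined to one of them by an added edge. This set is dominating, and has size at most $2+(\alpha-1)$.

Assume now that $G'[C]$ contains a cycle, so $k\ge21$. All degrees in $G'$ are at most 3, so $\alpha\ge|A|(k-|A|-3)$. This expression is concave in $|A|$, and checking $|A|=1$ and $|A|=k/2$ gives $\alpha\ge k-4$.

Every edge $uv$ of $G'$ satisfies $1/\deg(u)+1/\deg(v)\ge5/6$, so $e\le6k/5$. Since $k\geq 21$, it follows that $e-\alpha\le e-k+4\le e/3$.

Finally, $G'[C]$ has at least $2e/3$ non-isolated vertices. They are dominated by at most half of them, namely the smaller side of a bipartition of a spanning forest on these vertices. Adding the isolated vertices gives a dominating set of size at most $k-e/3$. $\square$

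Summing over the components, we obtain a dominating set of $G'$ of size at most $n'-m'+t$. This gives a dominating set of $G$ of size at most $t-3.5n$.

Since $\gamma+3.5n\le15\gamma$, a $(1+\epsilon)$-approximation for Cograph Editing on $G'$ yields a $(1+15\epsilon)$-approximation for Minimum Dominating Set on $G$. Theorem 1.3 follows with $\epsilon=\epsilon_0/15$.
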